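\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pii}{\mathbf{\Pi}}
\newcommand{\muu}{\vec{\mu}}
\newcommand{\rhoo}{\vec{\rho}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\dt}{\partial_t}
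\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\baselineskip=14pt

\title[An elementary proof for the sinh-Gordon model]
{An elementary construction of invariant Gibbs dynamics for the hyperbolic sinh-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forlano and Zine (2026) that the defocusing hyperbolic sinh-Gordon model on the two-dimensional torus has global dynamics preserving its Gibbs measure. The proof enlarges the range from $0<\be^2<\frac{2\pi}{11}$ to $0<\be^2<\frac{6\pi}{5}$. It uses one increment bound for the Klein--Gordon kernel and one elementary moment inequality for Gaussian multiplicative chaos. By Kolmogorov's criterion, these show that the local theory fails on an interval of length $\tau$ with probability $o(\tau)$, which is enough for Bourgain's invariant measure argument. The same proof gives the local theory for either sign of the coupling and covers the hyperbolic Liouville model.
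\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The sinh-Gordon model}
This paper concerns the equation
\begin{equation}\label{SdSG}
\dt^2u+\dt u+(1-\Delta)u+\iota\be\sinh(\be u)=\sqrt2\,\xi,
\qquad (t,x)\in\R_+\times\T^2,
\end{equation}
where $\R_+=[0,\infty)$, $\T^2=(\R/2\pi\Z)^2$, the parameters $\be,\iota$ are real and non-zero, and $\xi$ is a space-time white noise. In the defocusing case $\iota>0$, it is the canonical stochastic quantization \cite{RSS} of the Euclidean field theory with interaction $\iota\cosh(\be u)$. Replacing $\sinh(\be u)$ by $e^{\be u}$ gives the hyperbolic Liouville model. Solutions of both equations are distributions, so the nonlinearities have to be renormalized. This leads to Gaussian multiplicative chaos (GMC) \cite{Kahane}, a positive random measure with only finitely many moments.

For the parabolic versions of these models, positivity of the GMC was exploited by Garban \cite{Garban} and by Oh, Robert, and Wang \cite{ORW}. Hoshino, Kawabi, and Kusuoka \cite{HKK} then treated the defocusing parabolic Liouville model for all $\be^2<8\pi$. Less is known for wave equations. Invariant dynamics for the hyperbolic sine-Gordon model were constructed for $\be^2<2\pi$ in \cite{ORSW}, and slightly beyond this value by Zine \cite{Zine}. For the defocusing hyperbolic Liouville model they were constructed in \cite{ORW} for $\be^2<\frac{32-16\sqrt3}{5}\pi$, by an argument that needs the nonlinearity to have a sign.

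The first results on \eqref{SdSG}, and the only ones we know of, are due to Forlano and Zine \cite{FZ}. They proved local well-posedness for $\be^2<\frac{6\pi}5$. Their main theorem gives global well-posedness and invariance of the Gibbs measure for $\iota>0$ and $\be^2<\frac{2\pi}{11}$. For the Liouville model, the sign of the nonlinearity allowed them to reach $\be^2<\frac{6\pi}5$ globally in time. We prove these three results by a single, much shorter argument, which also removes the gap between the local and global ranges for \eqref{SdSG}.

\subsection{Setup and main result}
Let $\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$. Let $\muu_1$ be the law of a pair $(u_0,u_1)$ of independent centered Gaussian fields on $\T^2$ with covariance operators $(1-\Delta)^{-1}$ and $\mathrm{Id}$. It is a measure on $\HH^{-\eps}$ for every $\eps>0$. The noise has law $\PP$ and is independent of the data.

Fix a real, even Schwartz function $\chi$ on $\R^2$ with $\chi(0)=1$; we call such a function a \emph{symbol}. For $N\in\N$, let $\Pii_N$ be the Fourier multiplier $\chi(n/N)$, and put
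\begin{equation*}
\s_N=\E\big[(\Pii_Nu_0(x))^2\big]
=\frac1{4\pi^2}\sum_{n\in\Z^2}\frac{\chi(n/N)^2}{1+|n|^2}
=\frac{\log N}{2\pi}+O(1),
\qquad \g_N=e^{-\frac{\be^2}2\s_N}.
\end{equation*}
To treat both models together, we take the potential
\[
V(y)=c_+e^{\be y}+c_-e^{-\be y}.
\]
The sinh-Gordon model is the case $c_+=c_-=\frac\iota2$, and the Liouville model is the case $c_+=\iota$, $c_-=0$. The renormalized truncated equation is
\begin{equation}\label{uN}
\begin{cases}
\dt^2u_N+\dt u_N+(1-\Delta)u_N+\g_N\Pii_NV'(\Pii_Nu_N)=\sqrt2\,\xi,\\
(u_N,\dt u_N)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
The local result needs no sign condition.

\begin{theorem}\label{thm:local}
Let $0<\be^2<\frac{6\pi}5$ and $c_\pm\in\R$. Then, $\muu_1\otimes\PP$-almost surely, there is $T>0$ such that all the solutions $(u_N,\dt u_N)$ of \eqref{uN} exist on $[0,T]$ and converge, as $N\to\infty$, to a process $(u,\dt u)$ in $C([0,T];\HH^{-\eps})$ for every $\eps>0$.
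\end{theorem}

When $c_\pm\ge0$, define the probability measures
\begin{equation}\label{rhoN}
d\rhoo_N=Z_N^{-1}\exp\Big(-\g_N\int_{\T^2}V(\Pii_Nu_0)\,dx\Big)\,d\muu_1.
\end{equation}
They converge in total variation to the renormalized Gibbs measure $\rhoo$, which is equivalent to $\muu_1$; see Lemma~\ref{lem:gibbs}. The main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\be^2<\frac{6\pi}5$ and $c_\pm\ge0$. Then, $\rhoo\otimes\PP$-almost surely, the solutions $(u_N,\dt u_N)$ of \eqref{uN} are global and converge, as $N\to\infty$, to a process $(u,\dt u)$ in $C(\R_+;\HH^{-\eps})$ for every $\eps>0$. For every $t\ge0$, the pair $(u(t),\dt u(t))$ has law $\rhoo$.
\end{theorem}

Here $C(\R_+;\HH^{-\eps})$ carries the topology of locally uniform convergence, and $N$ runs over all positive integers. The limit does not depend on $\chi$. It is the sum of the linear solution and the unique continuous solution of \eqref{v} below.

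Theorems~\ref{thm:local} and~\ref{thm:main} with $c_\pm=\frac\iota2$ and $\chi\in C_c^\infty$ contain \cite[Theorems 1.1 and 1.2]{FZ}. Taking $c_+=\iota$, $c_-=0$, and for $\chi$ the Fourier transform of a mollifier gives \cite[Theorem 1.3]{FZ}; see also Remark~\ref{rmk:const}.

\subsection{Overview of the proofs}
Let $\Psi$ solve \eqref{uN} with $V=0$, and set
\[
\Psi_N=\Pii_N\Psi,\qquad \Ta_N^\pm=\g_Ne^{\pm\be\Psi_N}.
\]
Following \cite{BO96,DPD}, write $u_N=\Psi+v_N$. If $\I$ denotes the Duhamel operator of $\dt^2+\dt+1-\Delta$, then \eqref{uN} becomes
\begin{equation}\label{vN}
v_N=-\be\,\Pii_N\I\big(c_+e^{\be\Pii_Nv_N}\Ta_N^+-c_-e^{-\be\Pii_Nv_N}\Ta_N^-\big).
\end{equation}
The functions $\Ta_N^\pm$ converge to GMC measures $\Ta^\pm$, and the limiting equation is
\begin{equation}\label{v}
v=-\be\,\I\big(c_+e^{\be v}\Ta^+-c_-e^{-\be v}\Ta^-\big).
\end{equation}
We keep the central idea of \cite{FZ}, which is to solve \eqref{vN} in bounded functions using an explicit kernel for $\I$ and the positivity of $\Ta_N^\pm$. The use of moments of order slightly above six, and with it the value $\frac{6\pi}5$, also comes from there. The implementation differs in three ways.

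\medskip\noindent
{\it $\bullet$ Increments in place of derivatives.}
In \cite{FZ}, the remainder is split into two parts, one of which is placed in an anisotropic Sobolev space. This requires pointwise bounds on fractional derivatives of a mollified wave kernel, with and without time weights. We work directly with the Klein--Gordon kernel $K$ and estimate only its increments in $L^1_t$ (Lemma~\ref{lem:K}). The chaos then enters through the random pseudo-metric
\[
d_N(z,z')=\int|K(z-w)-K(z'-w)|\,\Ta_N^\pm(w)\,dw,
\]
to which Kolmogorov's criterion applies. Its H\"older continuity is a wave analogue of the Kato condition for Schr\"odinger operators \cite{AS}. Convergence of $v_N$ follows from compactness and uniqueness, as in the parabolic part of \cite{ORW}.

\medskip\noindent
{\it $\bullet$ Moments of the chaos.}
The space-time covariance of $\Psi$ is exactly $\int_{|t|}^\infty K(s,x)\,ds$. Hence the same kernel lemma supplies the covariance bounds, for which \cite{FZ} relies on \cite{Zine}. From these we deduce
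\[
\Big\|\int g\,\Ta_N^\pm\Big\|_{L^p(\Omega)}\les\|g\|_{L^q_xL^1_t}
\qquad\text{for some } p>6 \text{ and } q<4
\]
by H\"older's inequality, Young's inequality, and the arithmetic-geometric mean inequality (Lemma~\ref{lem:moment}). Neither Kahane's convexity inequality nor any other result on GMC is needed.

\medskip\noindent
{\it $\bullet$ Globalization.}
Since the GMC has polynomial tails, the iteration in Bourgain's argument \cite{BO94,BO96} is replaced in \cite{FZ} by moment bounds on thin annuli and a weighted stability theory. The annuli cause the restriction $\be^2<\frac{2\pi}{11}$. We find that the iteration does work if one estimates the probability of failure directly on a short interval, without passing through a norm of the chaos on a unit interval. The slab $[0,\tau]\times\T^2$ consists of $O(\tau^{-2})$ cubes of side $\tau$, and each is bad with probability $O(\tau^{p/2})$. Summing over $T/\tau$ slabs gives $O(T\tau^{p/2-3})$, which tends to zero under the condition $p>6$ that the local theory already requires.

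\medskip
Section~\ref{sec:pre} fixes notation and records the standard facts we use. Section~\ref{sec:det} contains the kernel estimate and Section~\ref{sec:sto} the probabilistic estimates. The theorems are proved in Section~\ref{sec:wp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Implicit constants may depend on $\be$, $c_\pm$, the symbols, and fixed exponents, but not on $N$. We write $|x|$ for the distance from $x\in\T^2$ to the origin, $\jb{y}=(1+|y|^2)^{1/2}$, and $q'$ for the exponent conjugate to $q$. The symbols $\E$ and $L^p(\Omega)$, and the words ``almost surely'', refer to $\muu_1\otimes\PP$. An integral $\int f$ with no domain is over $\R_+\times\T^2$. We set
\[
D_T=[0,T]\times\T^2,\qquad
\|f\|_T=\sup_{D_T}|f|,\qquad
|f|_{\al,T}=\sup_{z\ne z'\in D_T}\frac{|f(z)-f(z')|}{|z-z'|^\al}.
\]
The kernels of $\Pii_N$ form an approximate identity bounded in $L^1(\T^2)$. Thus $\Pii_N$ is uniformly bounded for $\|\cdot\|_T$ and $|\cdot|_{\al,T}$, and $\Pii_Nf_N\to f$ in $C(D_T)$ whenever $f_N\to f$ in $C(D_T)$.

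\subsection{The linear equation}
We have $\I(F)(t)=\int_0^t\D(t-s)F(s)\,ds$, where
\[
\D(t)=e^{-t/2}\,\frac{\sin\big(t\sqrt{3/4-\Delta}\big)}{\sqrt{3/4-\Delta}}.
\]
For $t\ge0$, the operator $\D(t)$ is convolution, with respect to Lebesgue measure, with
\begin{equation}\label{K}
K(t,x)=\sum_{n\in\Z^2}W\big(t,|x+2\pi n|_{\R^2}\big),\qquad
W(t,r)=\ind_{t>r}\,\frac{e^{-t/2}\cos\big(\frac{\sqrt3}2\sqrt{t^2-r^2}\big)}{2\pi\sqrt{t^2-r^2}}.
\end{equation}
This classical formula follows by applying Kirchhoff's formula on $\R^3$ \cite[Section 2.4]{Evans} to the initial velocity $f(x)e^{i\sqrt3x_3/2}$. Note that $K$ vanishes for $t\le0$ and that $\|K(t)\|_{L^1(\T^2)}\le te^{-t/2}$ for $t>0$. In particular $K\in L^1(\R\times\T^2)$, and $\I(F)=K*F$ is a locally integrable function for every Radon measure $F$ on $\R_+\times\T^2$.

We use the standard fact (see \cite{GKOT}) that, under $\muu_1\otimes\PP$, the pair $(\Psi,\dt\Psi)$ is a stationary Gaussian process with marginal law $\muu_1$ and with paths in $C(\R_+;\HH^{-\eps})$ for all $\eps>0$. It follows that $\Psi_N$ is $C^1$. For fixed $N$, Picard iteration then gives a unique maximal continuous solution of \eqref{vN}, which continues as long as it stays bounded.

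\subsection{Kolmogorov's criterion}
We need the usual chaining bound, including its dependence on the size of the domain.

\begin{lemma}\label{lem:kol}
Let $p>6$ and $0<\al<\frac12-\frac3p$. Let $d$ be the supremum of countably many continuous random pseudo-metrics on a cube $Q\subset\R^3$ of side $\ell$. If $\|d(z,z')\|_{L^p(\Omega)}\le A|z-z'|^{1/2}$ for all $z,z'\in Q$, then
\[
\Big\|\sup_{z\ne z'\in Q}\frac{d(z,z')}{|z-z'|^\al}\Big\|_{L^p(\Omega)}\les A\,\ell^{\frac12-\al}.
\]
\end{lemma}

\begin{proof}
Let $M_j$ be the maximum of $d$ over the $O(2^{3j})$ pairs of vertices of a common dyadic subcube of side $2^{-j}\ell$. Then $\|M_j\|_{L^p(\Omega)}\les A2^{3j/p}(2^{-j}\ell)^{1/2}$. If $|z-z'|\sim2^{-i}\ell$, join $z$ and $z'$ through their successive dyadic approximations. This bounds each of the continuous pseudo-metrics at $(z,z')$, and hence $d(z,z')$, by $C\sum_{j\ge i}M_j$. The supremum in the statement is therefore at most $C\sum_{j\ge0}(2^{-j}\ell)^{-\al}M_j$, and the $L^p(\Omega)$-norms of these terms decay geometrically.
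\end{proof}

\section{Analytic estimates}\label{sec:det}

\subsection{Kernel estimates}

\begin{lemma}\label{lem:K}
For $x,x'\in\T^2\setminus\{0\}$ and $h\in\R$, we have
\begin{align}
\int_\R|K(t,x)|\,dt&\le\frac1{2\pi}\log\frac1{|x|}+C,\label{K1}\\
\int_\R|K(t+h,x')-K(t,x)|\,dt&\les\big(|h|+|x-x'|\big)^{\frac12}\big(|x|^{-\frac12}+|x'|^{-\frac12}\big).\label{K2}
\end{align}
\end{lemma}

\begin{proof}
For $0<r\le5$,
\[
\int_\R|W(t,r)|\,dt\le\frac1{2\pi}\int_r^{10}\frac{dt}{\sqrt{t^2-r^2}}+C\le\frac1{2\pi}\log\frac1r+C.
\]
For $r\ge\pi$ the left side is $O(e^{-r/2})$. Taking $x\in[-\pi,\pi)^2$ in \eqref{K} gives \eqref{K1}.

For $t>r>0$, put $\varrho=\sqrt{t^2-r^2}$. Then $t(t-r)\le\varrho^2\le t^2$, and differentiation gives $|\nabla_{t,r}W|\les e^{-t/2}(1+t)\,t\varrho^{-3}$. With the decreasing weight $m(r)=e^{-r/4}r^{-1/2}$, we obtain
\[
|W(t,r)|\les m(r)(t-r)^{-\frac12},\qquad
|\nabla_{t,r}W(t,r)|\les m(r)(t-r)^{-\frac32}.
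\]
Let $r'>0$ and $\eta=|h|+|r-r'|$. For $t\le r+2\eta$, apply the first bound to $W(t,r)$ and $W(t+h,r')$ separately. For $t>r+2\eta$, apply the second bound on the segment from $(t,r)$ to $(t+h,r')$, along which the difference of the two coordinates is at least $\frac12(t-r)$. This yields
\begin{align*}
\int_\R|W(t+h,r')-W(t,r)|\,dt
&\les\big(m(r)+m(r')\big)\Big(\int_0^{3\eta}s^{-\frac12}ds+\eta\int_{2\eta}^\infty s^{-\frac32}ds\Big)\\
&\les\big(m(r)+m(r')\big)\,\eta^{\frac12}.
\end{align*}
Lift $x,x'$ to points of $\R^2$ at distance $|x-x'|$ and sum over the translates in \eqref{K}. Since $\sum_nm(|x+2\pi n|_{\R^2})\les|x|^{-1/2}$, we get \eqref{K2}.
\end{proof}

\subsection{The Duhamel operator}
For $z=(t,x)$ and $z'=(t',x')$ in $\R_+\times\T^2$, define functions of $(s,y)\in\R_+\times\T^2$ by
\[
K_z(s,y)=K(t-s,x-y),\qquad
g_{z,z'}=|K_z-K_{z'}|+|\ind_{D_t}-\ind_{D_{t'}}|.
\]
The function $K_z$ is supported in $D_t$, and it vanishes identically if $t=0$. Since $|y|^{-1/2}\in L^q(\T^2)$ for $q<4$, the bound \eqref{K2} gives
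\begin{equation}\label{g}
\|g_{z,z'}\|_{L^q_yL^1_s}\les_T|z-z'|^{\frac12},\qquad z,z'\in D_T,\quad 1\le q<4.
\end{equation}
Given $\al>0$ and a continuous function $\Ta\ge0$, set
\[
[\Ta]_T=\sup_{z\ne z'\in D_T}|z-z'|^{-\al}\int g_{z,z'}\,\Ta.
\]
Since $\I(F)(z)=\int K_zF$, the definition immediately gives
\begin{equation}\label{lin}
|\I(\varphi\Ta)|_{\al,t}\le[\Ta]_T\|\varphi\|_t,
\qquad
\|\Ta\|_{L^1([t,t']\times\T^2)}\le[\Ta]_T(t'-t)^\al
\end{equation}
for continuous $\varphi$ and $0\le t\le t'\le T$.

\section{Stochastic objects}\label{sec:sto}

In this section $\wt\chi$ is a second symbol, possibly equal to $\chi$, and $\wt\Psi_M$, $\wt\Ta_M^\pm$ are the objects built from it. Its only purpose is to show that the limits do not depend on the symbol.

\subsection{The stochastic convolution}
Set $\Gamma(t,x)=\int_{|t|}^\infty K(s,x)\,ds$.

\begin{lemma}\label{lem:cov}
For $M\ge N$, $s,t\ge0$, and $x\ne y$, we have
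\begin{align}
\big|\E[\Psi_N(t,x)\wt\Psi_M(s,y)]-\Gamma(t-s,x-y)\big|&\les\big(N|x-y|\big)^{-\frac12},\label{cov1}\\
\E[\Psi_N(t,x)\wt\Psi_M(s,y)]&\le\frac1{2\pi}\log\frac1{|x-y|}+C.\label{cov2}
\end{align}
\end{lemma}

\begin{proof}
The field $\Psi(t)$ is the sum of $(\dt\D+\D)(t)u_0$ and of terms independent of $u_0$. Integrating $(\dt^2+\dt+1-\Delta)\D=0$ over $[t,\infty)$, we see that the covariance operator of $\Psi(t)$ and $\Psi(0)$ is
\[
(\dt\D+\D)(t)(1-\Delta)^{-1}=\int_t^\infty\D(s)\,ds.
\]
By stationarity, the covariance in \eqref{cov1} is thus $(\kappa*_x\Gamma)(t-s,x-y)$, where $\kappa$ is the kernel of the multiplier $\psi(n/N)$ with $\psi(\zeta)=\chi(\zeta)\wt\chi(N\zeta/M)$. The functions $\psi$ are bounded in the Schwartz class and satisfy $\psi(0)=1$. Hence $\kappa$ has integral one and $|\kappa(y)|\les N^2(1+N|y|)^{-4}$. By \eqref{K2} and $|x|^{1/2}\le|y|^{1/2}+|x-y|^{1/2}$,
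\begin{align*}
|(\kappa*_x\Gamma-\Gamma)(t,x)|
&\les\int_{\T^2}|\kappa(y)|\,|y|^{\frac12}\big(|x|^{-\frac12}+|x-y|^{-\frac12}\big)dy\\
&\les|x|^{-\frac12}\int_{\T^2}|\kappa(y)|\big(|y|^{\frac12}+|y|\,|x-y|^{-\frac12}\big)dy
\les(N|x|)^{-\frac12},
\end{align*}
where the last integral is split at $|x-y|=N^{-1}$. This is \eqref{cov1}. If $|x-y|\ge N^{-1}$, then \eqref{cov2} follows from \eqref{cov1} and \eqref{K1}. Otherwise, bound the covariance by $\frac1{4\pi^2}\sum_n|\psi(n/N)|\jb{n}^{-2}\le\frac1{2\pi}\log N+C$.
\end{proof}

The next lemma lets us pass from a sparse sequence of truncations to the full sequence.

\begin{lemma}\label{lem:gap}
Fix $L\in\N$, and let $N_*$ be the largest $L$-th power of an integer not exceeding $N$. Almost surely, $\Ta_N^\pm/\Ta_{N_*}^\pm\to1$ uniformly on every $D_T$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $f_N=\Psi_N-\Psi_{N_*}$. Since $N_*\sim N$ and $N-N_*\les N^{1-1/L}$, we have
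\[
|\chi(n/N)-\chi(n/N_*)|\les N^{-\frac1L}\,|n/N|\,\jb{n/N}^{-3}.
\]
As $(\Psi,\dt\Psi)(t)$ has law $\muu_1$, the Gaussian variables $f_N(z)$ and $N^{-1}\nabla_{t,x}f_N(z)$ have variance $O(N^{-2/L})$. For $T\ge1$, Sobolev's inequality on cubes of side about $N^{-1}$ gives
\[
\E\|f_N\|_T^{5L}\les N^3\int_{D_T}\E\big[|f_N|^{5L}+|N^{-1}\nabla_{t,x}f_N|^{5L}\big]\les TN^{-2}.
\]
This is summable, so $\|f_N\|_T\to0$ almost surely. Finally, the Cauchy--Schwarz inequality gives $|\s_N-\s_{N_*}|\les N^{-1/L}(\s_N^{1/2}+\s_{N_*}^{1/2})\to0$.
\end{proof}

\subsection{The Gaussian multiplicative chaos}
Put $a=\frac{\be^2}{4\pi}$. The hypothesis $\be^2<\frac{6\pi}5$ says that $5a\cdot\frac43<2$. We may therefore fix $2<q<4$ and $0<\dl<1$ such that
\begin{equation}\label{param}
5bq'<2,\qquad\text{where } b=(1+\dl)a.
\end{equation}

\begin{lemma}\label{lem:moment}
For measurable $g\ge0$ on $\R_+\times\T^2$ with $\|g\|_{L^q_yL^1_s}<\infty$, and for $M\ge N$,
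\begin{align}
\Big\|\int g\,\Ta_N^\pm\Big\|_{L^{6+\dl}(\Omega)}&\les\|g\|_{L^q_yL^1_s},\label{mom1}\\
\Big\|\int g\,\big(\Ta_N^\pm-\wt\Ta_M^\pm\big)\Big\|_{L^2(\Omega)}&\les N^{-\frac14}\|g\|_{L^q_yL^1_s}.\label{mom2}
\end{align}
\end{lemma}

The treatment of the sixth power below is a variant of the computation of even moments in \cite{ORW}, with the arithmetic-geometric mean inequality in place of the Brascamp--Lieb inequality. The extra power $\dl$ is handled by Jensen's inequality under a size-biased law, a familiar device for multiplicative chaos.

\begin{proof}
Write $Y=\int g\,\Ta_N^\pm$ and $G(y)=\int_0^\infty g(s,y)\,ds$, and normalize $\|G\|_{L^q}=1$. For points $z_i=(s_i,y_i)$ and $n\le7$, the bound \eqref{cov2} gives
\begin{equation}\label{corr}
\E\prod_{i=1}^n\Ta_N^\pm(z_i)
=\exp\Big(\be^2\sum_{i<j}\E[\Psi_N(z_i)\Psi_N(z_j)]\Big)
\les\prod_{1\le i<j\le n}|y_i-y_j|^{-2a}.
\end{equation}
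Let $X=\prod_{i=1}^6\Ta_N^\pm(z_i)$ and $\Lambda=\prod_{1\le i<j\le6}|y_i-y_j|^{-2a}$, so that $\E X\les\Lambda$. Given $y\in\T^2$, let $y_k$ be the nearest of the six points to $y$. Then $|y-y_i|\ge\frac12|y_k-y_i|$ for $i\ne k$. Since distances on $\T^2$ are bounded, \eqref{corr} with $n=7$ gives
\[
\E[XY]\les\Lambda\int_{\T^2}G(y)\prod_{i=1}^6|y-y_i|^{-2a}dy
\les\Lambda^2\sum_{k=1}^6\int_{\T^2}G(y)|y-y_k|^{-2a}dy\les\Lambda^2,
\]
where the last step uses $2aq'<2$. By H\"older's inequality and then the arithmetic-geometric mean inequality,
\[
\E[XY^\dl]\le(\E X)^{1-\dl}(\E[XY])^\dl\les\Lambda^{1+\dl}
=\prod_{i=1}^6\prod_{j\ne i}|y_i-y_j|^{-b}
\le\frac16\sum_{i=1}^6\prod_{j\ne i}|y_i-y_j|^{-6b}.
\]
Multiply by $\prod_{i=1}^6g(z_i)$ and integrate. The inequalities of H\"older and Young give
\[
\E Y^{6+\dl}\les\int_{\T^2}G\,\big(G*|\cdot|^{-6b}\big)^5dy
\le\big\|G*|\cdot|^{-6b}\big\|_{L^{5q'}}^5
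\le\big\||\cdot|^{-6b}\big\|_{L^{5q'/6}}^5.
\]
The last norm is finite by \eqref{param}, which proves \eqref{mom1}.

The square of the left side of \eqref{mom2} equals
\[
\iint g(z_1)g(z_2)\big(e^{\be^2A_1}-2e^{\be^2A_2}+e^{\be^2A_3}\big)\,dz_1dz_2,
\]
where $A_1,A_2,A_3$ are the covariances of the pairs $(\Psi_N,\Psi_N)$, $(\Psi_N,\wt\Psi_M)$, $(\wt\Psi_M,\wt\Psi_M)$ at $(z_1,z_2)$. By Lemma~\ref{lem:cov} and the mean value theorem, the bracket is $O(N^{-1/2}|y_1-y_2|^{-2a-1/2})$. Since $2a+\frac12<2$, Young's inequality bounds the integral by $CN^{-1/2}\|G\|_{L^2}^2\les N^{-1/2}$.
\end{proof}

The second moment computation also gives the known construction of the Gibbs measure (compare \cite{ORW}).

\begin{lemma}\label{lem:gibbs}
Let $c_\pm\ge0$. Then $\rhoo_N\le C\muu_1$ for all $N$, and $\rhoo_N$ converges in total variation to a probability measure $\rhoo$ that is equivalent to $\muu_1$ and does not depend on $\chi$.
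\end{lemma}

\begin{proof}
The proof of \eqref{mom2}, with $G=1$ and both times equal to $0$, shows that $\int_{\T^2}\Ta_N^\pm(0,y)\,dy$ converges in $L^2(\muu_1)$ to a limit that does not depend on $\chi$. The exponential in \eqref{rhoN} is at most $1$, and it therefore converges in $L^2(\muu_1)$ to an almost surely positive limit. In particular, $Z_N$ has a positive limit. The claims follow.
\end{proof}

\subsection{The wave potential of the chaos}
Fix $p=6+\frac\dl2$ and $0<\al<\frac12-\frac3p$, and set
\[
S_N(T)=\sup_{z\in D_T}\int|K_z|\,(\Ta_N^++\Ta_N^-),
\qquad
R_T=\sup_{N\in\N}\big([\Ta_N^+]_T+[\Ta_N^-]_T\big).
\]

\begin{proposition}\label{prop:sto}
\textup{(i)} We have $\sup_N\E S_N(T)^p<\infty$ for every $T>0$, and
\begin{equation}\label{short}
\sup_N\E S_N(\tau)^p\les\tau^{\frac p2-2},\qquad 0<\tau\le1.
\end{equation}
\textup{(ii)} Almost surely, $R_T<\infty$ for every $T>0$, and there are Radon measures $\Ta^\pm$ such that $\int\varphi\,\Ta_N^\pm\to\int\varphi\,d\Ta^\pm$ for all $\varphi\in C_c(\R_+\times\T^2)$. Up to a null set, $\Ta^\pm$ do not depend on $\chi$.
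\end{proposition}

\begin{proof}
Let $d_N(z,z')=\int g_{z,z'}(\Ta_N^++\Ta_N^-)$, viewed as a periodic pseudo-metric on $\R_+\times\R^2$. It is continuous, because $K\in L^1$ and $\Ta_N^\pm$ are locally bounded. By \eqref{g} and \eqref{mom1},
\[
\|d_N(z,z')\|_{L^p(\Omega)}\les_T|z-z'|^{\frac12}
\]
when both times are at most $T$. Any two points of $D_T$ have lifts at the same distance in the cube $Q_T=[0,T+4\pi]^3$.

\smallskip\noindent
(i) If $z'$ has time coordinate $0$, then $K_{z'}=0$, and so $\int|K_z|(\Ta_N^++\Ta_N^-)\le d_N(z,z')$. Lemma~\ref{lem:kol} on $Q_T$ gives the first claim. For \eqref{short}, cover $D_\tau$ by $O(\tau^{-2})$ cubes $Q$ of side $\tau$, each with a face in $\{t=0\}$. Lemma~\ref{lem:kol} on each of them gives
\[
\E S_N(\tau)^p\le\sum_Q\E\sup_{z,z'\in Q}d_N(z,z')^p\les\tau^{-2}\tau^{\frac p2}.
\]

\noindent
(ii) Let $Y_N=\int g\,\Ta_N^\pm$, with $g$ as in Lemma~\ref{lem:moment}. Interpolating between \eqref{mom1} and \eqref{mom2}, we find $\theta>0$ such that $\|Y_N-Y_M\|_{L^p(\Omega)}\les N^{-\theta}\|g\|_{L^q_yL^1_s}$ for $M\ge N$. Fix an integer $L>1/\theta$ and sum the increments along $N=k^L$. We obtain that
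\begin{equation}\label{sparse}
Y_{k^L}\text{ converges almost surely},\qquad
\Big\|\sup_kY_{k^L}\Big\|_{L^p(\Omega)}\les\|g\|_{L^q_yL^1_s}.
\end{equation}
Taking $g=g_{z,z'}$, we may apply Lemma~\ref{lem:kol} on $Q_T$ to $d=\sup_kd_{k^L}$. Thus $\sup_k[\Ta_{k^L}^\pm]_T<\infty$ almost surely. Since $[\Ta]_T$ is monotone and homogeneous in $\Ta$, Lemma~\ref{lem:gap} gives $R_T<\infty$.

For fixed $0\le\varphi\in C_c$, \eqref{sparse} and Lemma~\ref{lem:gap} show that $\int\varphi\,\Ta_N^\pm$ converges almost surely. By \eqref{mom2}, the limit does not depend on $\chi$. The masses $\int_{D_T}\Ta_N^\pm$ are at most $R_TT^\al$ by \eqref{lin}, so the convergence extends from a countable dense family of test functions to all of $C_c$. The limit is a positive functional, hence a Radon measure.
\end{proof}

\section{Well-posedness}\label{sec:wp}

\subsection{A deterministic convergence result}
Fix a realization for which the conclusion of Proposition~\ref{prop:sto}\,(ii) holds. For $B\in\N$, introduce the bounded Lipschitz functions
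\[
f_B^\pm(y)=\pm\be c_\pm\exp\big(\pm\be\max(-B,\min(y,B))\big),
\]
and consider the following modification of \eqref{vN}:
\begin{equation}\label{vNB}
v_N^B=-\Pii_N\I(F_N),\qquad F_N=\sum_\pm f_B^\pm(\Pii_Nv_N^B)\,\Ta_N^\pm.
\end{equation}
For fixed $N$, Picard iteration gives a unique global continuous solution of \eqref{vNB}. By uniqueness for \eqref{vN} and \eqref{vNB},
\begin{equation}\label{agree}
v_N=v_N^B\ \text{ on }D_T
\qquad\text{if}\quad \|\Pii_Nv_N^B\|_T\le B\quad\text{or}\quad\|\Pii_Nv_N\|_T\le B.
\end{equation}
In the first case, the existence of $v_N$ on $D_T$ is part of the conclusion.

\begin{proposition}\label{prop:det}
There is a unique $v^B\in C(\R_+\times\T^2)$ such that
\begin{equation}\label{vB}
v^B=-\sum_\pm\I\big(f_B^\pm(v^B)\,\Ta^\pm\big),
\end{equation}
and uniqueness also holds on each $D_T$. For all $T,\eps>0$, both $v_N^B$ and $\Pii_Nv_N^B$ converge to $v^B$ in $C(D_T)$, and $(v_N^B,\dt v_N^B)\to(v^B,\dt v^B)$ in $C([0,T];\HH^{-\eps})$. Moreover,
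\begin{equation}\label{small}
\|\Pii_Nv_N^B\|_t\le C_BR_T\,t^\al,\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
{\bf $\bullet$ Step 1: The limiting operator.}
Suppose that continuous functions $\varphi_N$ converge locally uniformly to $\varphi$, possibly along a subsequence. Then $\varphi_N\Ta_N^\pm\to\varphi\Ta^\pm$ against test functions in $C_c(\R_+\times\T^2)$. Since $K$ is integrable and vanishes for negative times, $\I(\varphi_N\Ta_N^\pm)\to\I(\varphi\Ta^\pm)$ as distributions. The functions $\I(\varphi_N\Ta_N^\pm)$ vanish at $t=0$ and are equicontinuous on each $D_T$ by \eqref{lin}. By the Arzel\`a--Ascoli theorem, the convergence is locally uniform. In particular, $\I(\varphi\Ta^\pm)$ is continuous, vanishes at $t=0$, and satisfies
\begin{equation}\label{linlim}
|\I(\varphi\Ta^\pm)|_{\al,t}\le R_T\|\varphi\|_t,\qquad t\le T.
\end{equation}

\noindent
{\bf $\bullet$ Step 2: Uniqueness.}
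Let $w$ be the difference of two continuous solutions of \eqref{vB} on $D_T$. Suppose that $w=0$ on $D_t$, which is true for $t=0$. For $t+\tau\le T$, \eqref{linlim} gives
\[
\|w\|_{t+\tau}\le\tau^\al|w|_{\al,t+\tau}\le C_BR_T\tau^\al\|w\|_{t+\tau}.
\]
Taking steps with $C_BR_T\tau^\al<1$, we get $w=0$ on $D_T$.

\smallskip\noindent
{\bf $\bullet$ Step 3: Convergence.}
By \eqref{lin}, $|v_N^B|_{\al,T}\le C_BR_T$. Since $v_N^B(0)=0$, this gives \eqref{small}, and it shows that $(v_N^B)_N$ is precompact for locally uniform convergence. Along a convergent subsequence, $\Pii_Nv_N^B$ has the same limit, and by Step~1 this limit solves \eqref{vB}. By Step~2, the whole sequence converges.

It remains to treat the time derivative; we may assume $\eps<1$. By \eqref{lin}, $\|F_N\|_{L^1([t,t']\times\T^2)}\le C_BR_T(t'-t)^\al$. The operators $\dt\D(t)$ are uniformly bounded on every $H^s$, and $L^1(\T^2)\subset H^{-1-\eps/2}$. Hence
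\[
\dt v_N^B(t)=-\int_0^t\dt\D(t-s)\Pii_NF_N(s)\,ds
\]
is bounded in $H^{-1-\eps/2}$, uniformly in $N$ and $t\le T$. Integrating the equation $\dt^2v_N^B=-\dt v_N^B-(1-\Delta)v_N^B-\Pii_NF_N$ over $[t,t']$ shows that $(\dt v_N^B)_N$ is equicontinuous in $H^{-2}$. By Rellich's theorem and interpolation, it is precompact in $C([0,T];H^{-1-\eps})$. Its only possible limit point is $\dt v^B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $B=1$, and choose $0<T\le1$ with $C_1R_1T^\al\le1$. By \eqref{small} and \eqref{agree}, $v_N=v_N^1$ on $D_T$ for every $N$. Since $u_N=\Psi+v_N$, the theorem follows from Proposition~\ref{prop:det}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
From now on $c_\pm\ge0$. We first recall two standard properties of the truncated equation; compare \cite[Section 5]{ORTz} and \cite[Proposition 5.3]{FZ}. The energy estimate is the one used in the latter.

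\begin{lemma}\label{lem:trunc}
For every $N$, the solution of \eqref{uN} is almost surely global. If $\chi$ has compact support, then $\rhoo_N$ is invariant under \eqref{uN}.
\end{lemma}

\begin{proof}
Let
\[
E(t)=\frac12\|v_N\|_{H^1}^2+\frac12\|\dt v_N\|_{L^2}^2+\g_N\int_{\T^2}V(\Pii_Nu_N)\,dx.
\]
Since $\Pii_N$ is self-adjoint and $|V'|\le|\be|V$,
\[
E'(t)=-\|\dt v_N\|_{L^2}^2+\g_N\int_{\T^2}V'(\Pii_Nu_N)\,\dt\Psi_N\,dx
\le|\be|\,\|\dt\Psi_N(t)\|_{L^\infty}E(t).
\]
By Gronwall's inequality, $E$ stays bounded on bounded intervals. As $\Pii_N$ maps $L^2$ to $L^\infty$, so does $\Pii_Nv_N$, and then so does $v_N$ by \eqref{vN}. Hence the solution is global.

If $\chi$ has compact support, both the equation and $\rhoo_N$ split into two independent parts. The Fourier modes with $\chi(n/N)=0$ solve the linear equation, which preserves their Gaussian law. The remaining modes solve the finite-dimensional Langevin equation
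\[
\ddot\phi+\dot\phi+\nabla U(\phi)=\sqrt2\,\dot{\mathcal B},\qquad
U(\phi)=\frac12\|\phi\|_{H^1}^2+\g_N\int_{\T^2}V(\Pii_N\phi)\,dx,
\]
where $\mathcal B$ is a standard Brownian motion. It is classical that such an equation preserves the density $\exp(-U(\phi)-\frac12\|\dot\phi\|_{L^2}^2)$ when $\nabla U$ is globally Lipschitz. To reduce to that case, multiply the second term of $U$ by a smooth cutoff equal to $1$ on a large ball. As the radius tends to infinity, the invariant measures converge in total variation. By global existence, the solutions eventually coincide with the original one on any bounded time interval.
\end{proof}

We now run Bourgain's invariant measure argument \cite{BO94,BO96}. As in \cite{GKOT,ORTz}, the linear evolution is restarted at each step.

\begin{lemma}\label{lem:bourgain}
Suppose that $\chi$ has compact support. For every $T\in\N$,
\[
\lim_{B\to\infty}\,\sup_N\,(\rhoo_N\otimes\PP)\big(\|\Pii_Nv_N\|_T>B\big)=0.
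\]
\end{lemma}

\begin{proof}
Fix $N$ and $\tau$ with $1/\tau\in\N$. For each integer $0\le j<T/\tau$, let $\Psi^j$ be the linear solution on $\R_+$ with data $(u_N,\dt u_N)(j\tau)$ and noise $\xi(j\tau+\cdot)$. Let $\Ta^j$ and $S^j$ be the quantities $\Ta_N^++\Ta_N^-$ and $S_N$ computed from $\Psi^j$. Under $\rhoo_N\otimes\PP$, the data of $\Psi^j$ are independent of its noise and have law $\rhoo_N\le C\muu_1$, by Lemmas~\ref{lem:trunc} and~\ref{lem:gibbs}. Therefore the bounds of Proposition~\ref{prop:sto}\,(i) hold for $S^j$ under $\rhoo_N\otimes\PP$, uniformly in $j$ and $N$.

The function $w^j(t)=\Pii_N\big(u_N(j\tau+t)-\Psi^j(t)\big)$ solves
\[
w^j=-\Pii_N^2\,\I\big(\g_NV'(\Pii_N\Psi^j+w^j)\big),
\qquad\text{where}\quad
\big|\g_NV'(\Pii_N\Psi^j+w^j)\big|\les e^{|\be w^j|}\,\Ta^j.
\]
Thus $\|w^j\|_t\le C_0e^{|\be|\|w^j\|_t}S^j(\tau)$ for $t\le\tau$, with $C_0$ independent of $N$, $j$, and $\tau$. Let $\mathcal G$ be the event that $C_0e^{|\be|}S^j(\tau)<1$ for all $j$. By \eqref{short} and Markov's inequality,
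\[
(\rhoo_N\otimes\PP)(\mathcal G^c)\les\frac T\tau\,\tau^{\frac p2-2}=T\tau^{\frac p2-3}.
\]
On $\mathcal G$, the continuous function $t\mapsto\|w^j\|_t$ starts at $0$ and cannot take the value $1$ on $[0,\tau]$. Hence $\|w^j\|_\tau<1$, and
\[
\big|\g_NV'(\Pii_Nu_N)(j\tau+s,y)\big|\les\Ta^j(s,y),\qquad (s,y)\in D_\tau.
\]
Insert this into $\Pii_Nv_N=-\Pii_N^2\I(\g_NV'(\Pii_Nu_N))$, splitting the Duhamel integral at the times $j\tau$. On $\mathcal G$ we get $\|\Pii_Nv_N\|_T\les\sum_jS^j(T)$. A second use of Markov's inequality yields
\[
(\rhoo_N\otimes\PP)\big(\|\Pii_Nv_N\|_T>B\big)\les_T\tau^{\frac p2-3}+\frac1{\tau B}.
\]
Let $B\to\infty$ and then $\tau\to0$, recalling that $p>6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measures $\rhoo\otimes\PP$ and $\muu_1\otimes\PP$ have the same null sets. We claim that, almost surely,
\begin{equation}\label{claim}
\text{for every $T\in\N$ there is $B\in\N$ with }\|v^B\|_T<B.
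\end{equation}
Since $v^B$ is determined by $\Ta^\pm$, it does not depend on $\chi$. To prove \eqref{claim}, we may thus take $\chi$ compactly supported. By Fatou's lemma and Lemma~\ref{lem:gibbs},
\[
(\rhoo\otimes\PP)\Big(\liminf_{N\to\infty}\|\Pii_Nv_N\|_T>B\Big)
\le\liminf_{N\to\infty}\,(\rhoo_N\otimes\PP)\big(\|\Pii_Nv_N\|_T>B\big).
\]
By Lemma~\ref{lem:bourgain}, the right side tends to $0$ as $B\to\infty$. So almost surely there is $B\in\N$ such that $\|\Pii_Nv_N\|_T\le B-1$ for infinitely many $N$. For these $N$, \eqref{agree} gives $v_N=v_N^B$ on $D_T$. Proposition~\ref{prop:det} then gives $\|v^B\|_T\le B-1$, which proves \eqref{claim}.

Now let $\chi$ be any symbol, and let $T,B$ be as in \eqref{claim}. By Proposition~\ref{prop:det}, $\|\Pii_Nv_N^B\|_T\le B$ for all large $N$, and so $v_N=v_N^B$ on $D_T$ for all large $N$. Hence $(v_N,\dt v_N)$ converges in $C([0,T];\HH^{-\eps})$. As $T$ is arbitrary, $(u_N,\dt u_N)$ converges in $C(\R_+;\HH^{-\eps})$ to $(u,\dt u)$, where $u=\Psi+v$ and $v=v^B$ on $D_T$. The function $v$ is continuous, does not depend on $\chi$, and solves \eqref{v}. It is the only continuous solution, because any two solve \eqref{vB} on $D_T$ for a common large $B$.

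Finally, neither $u$ nor $\rhoo$ depends on $\chi$, so to prove invariance we may again take $\chi$ compactly supported. Write $\vec u=(u,\dt u)$, and let $F$ be bounded and continuous on $\HH^{-\eps}$. Almost sure convergence, Lemma~\ref{lem:gibbs}, and Lemma~\ref{lem:trunc} give
\[
\E_{\rhoo\otimes\PP}F(\vec u(t))
=\lim_{N\to\infty}\E_{\rhoo_N\otimes\PP}F(\vec u_N(t))
=\lim_{N\to\infty}\E_{\rhoo_N}F=\E_{\rhoo}F.
\]
Thus $\vec u(t)$ has law $\rhoo$ for every $t\ge0$.
\end{proof}

\begin{remark}\label{rmk:const}
In \cite[Theorem 1.3]{FZ}, the renormalization constant may be computed from a symbol $\wt\chi$ other than the one used in the equation. This multiplies $\Ta_N^\pm$ by $\lambda_N=\exp\big(\frac{\be^2}2(\s_N-\wt\s_N)\big)$. Since $\chi^2-\wt\chi^2$ vanishes to second order at the origin, Riemann sums give
\[
\s_N-\wt\s_N\longrightarrow\frac1{4\pi^2}\int_{\R^2}\frac{\chi(\zeta)^2-\wt\chi(\zeta)^2}{|\zeta|^2}\,d\zeta.
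\]
So $\lambda_N$ has a limit $\lambda>0$. Proposition~\ref{prop:det} and Lemma~\ref{lem:gibbs} apply to $\lambda_N\Ta_N^\pm$ without change, and the limiting equation and measure are those with coefficients $\lambda c_\pm$. For these, \eqref{claim} and invariance were proved above. Hence both theorems also hold with this convention.
\end{remark}

\end{document}
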